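\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{twr}{Theorem}[section]
\newtheorem{lem}[twr]{Lemma}
\theoremstyle{definition}
\newtheorem{obs}[twr]{Observation}
\numberwithin{equation}{section}

\DeclareMathOperator{\absconv}{absconv}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Orders of strong uniqueness in complex polytope norms]{Orders of strong uniqueness of best approximations and of minimal projections in complex polytope norms and their duals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{41A52, 41A65, 47A58, 52A21}

\begin{abstract}
We find all the orders of strong uniqueness that a unique best approximation from a $d$-dimensional subspace can have in an $n$-dimensional complex space whose unit ball is the absolutely convex hull of $N$ points. They are $1$ and the numbers $2^k/(2^k-1)$ with $1\le k\le \min\{n-d-1,N-n+1\}$. For real data the order is always $1$. In the dual class, where the order is known to be a power of two, we show that its largest value is $2^{\min\{d,N-d\}}$. We also prove that a unique minimal projection in the complex $\ell_\infty^n$ or $\ell_1^n$ need not be $2$-strongly unique: the worst order is $2^{n-\Theta(\sqrt n)}$ in the first space and $2^{n-O(\sqrt n)}$ in the second. This strengthens results of Kobos and Lewicki and answers their questions.
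\end{abstract}
\maketitle

\section{Introduction}

Consider a subspace $Y$ of a finite-dimensional normed space $X$, a vector $x\in X\setminus Y$ and a number $\alpha\ge1$. An element $y_0\in Y$ is an \emph{$\alpha$-strongly unique best approximation} for $x$ if, for some $r>0$,
$$\|x-y\|^\alpha\ge\|x-y_0\|^\alpha+r\|y-y_0\|^\alpha\qquad(y\in Y).$$
The condition gets weaker as $\alpha$ grows. The least admissible $\alpha$, when it exists, will be called the \emph{order} of $y_0$. Inequalities of this kind go back to Newman and Shapiro \cite{NS} and are surveyed in \cite{KP}. If $X$ is real and its unit ball is a polytope, then every unique best approximation has order $1$ \cite{JO}.

Real polytope norms have two complex counterparts \cite{GZ}. A complex space $X$ is a \emph{complex polytope space with $N$ vertices} if its unit ball is $\absconv\{u_1,\ldots,u_N\}$, that is,
$$\|z\|=\min\Big\{\sum_{j=1}^N|c_j|:\ z=\sum_{j=1}^N c_ju_j,\ c_j\in\CC\Big\}.$$
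It is an \emph{adjoint complex polytope space with $N$ facets} if $\|z\|=\max_{1\le j\le N}|f_j(z)|$ for some linear functionals $f_j$. We do not require these families to be minimal. The two classes are dual to each other, and Kobos and Lewicki proved the following result about them. Here a subspace of $\CC^n$ is \emph{real} if it is spanned by real vectors.

\begin{twr}[{\cite[Theorems 3.9 and 4.6]{KL}}]\label{twrKL}
A unique best approximation for $x$ in $Y\subseteq X$ is $2$-strongly unique if $X$ is the complex space $\ell_1^n$. The same is true if $X$ is a complex polytope space with real vertices, or an adjoint complex polytope space with real facets, and both $x$ and $Y$ are real.
\end{twr}

They also showed that the conclusion fails in the complex $\ell_\infty^4$, and they left four questions open. Does uniqueness imply $2$-strong uniqueness in every complex polytope space? Does it imply $1$-strong uniqueness there when the data are real? Is there an exponent $\alpha(n)$ that works for all subspaces of $\ell_\infty^n$? Is a unique minimal projection in $\ell_\infty^n$ or $\ell_1^n$ always $2$-strongly unique, as it is for lines and hyperplanes?

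The literature on error bounds has a bearing on the first and third questions. A positive answer to the first can be extracted, after a lifting to $\ell_1^N$, from known estimates for sums of Euclidean norms \cite{ZS}. See also \cite{FNT}, where uniqueness is shown to imply quadratic growth for such sums. As for the third, Bartelt and Li \cite{BL} proved that in complex Chebyshev approximation on a finite set the order is always a power of two. General error bounds for convex quadratic inequalities are due to Wang and Pang \cite{WP}, and the recent estimate of Yi, Li and Pong \cite{YLP} bounds the order by $2^{\min\{2d,N\}}$ when there are $N$ facets and $\dim Y=d$. Our aim is to replace Theorem \ref{twrKL} by the complete list of orders in both classes, for all values of $n=\dim X$, $d$ and $N$.

After some preparation in Section \ref{sectionprelim}, we treat complex polytope spaces in Section \ref{sectionpolytope}. We compute the order of an arbitrary unique best approximation (Theorem \ref{twrformula}). It need not be an integer: by Theorem \ref{twrpolytope}, the values that occur are exactly
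$$1\qquad\text{and}\qquad \frac{2^k}{2^k-1},\quad 1\le k\le\min\{n-d-1,\,N-n+1\}.$$
For real data the order is $1$ (Theorem \ref{twrreal}). In Section \ref{sectionadjoint} we show that in adjoint spaces the orders greater than $1$ are exactly
$$2^s,\quad 1\le s\le\min\{d,\,N-d\}$$
(Theorem \ref{twradjoint}). In particular, the best exponent in the third question is $\alpha(n)=2^{\lfloor n/2\rfloor}$.

Section \ref{sectionproj} concerns the fourth question. A projection $P$ of $X$ onto $Y$ is \emph{minimal} if it has the least possible norm. It is \emph{$\alpha$-strongly unique} if $\|Q\|^\alpha\ge\|P\|^\alpha+r\|Q-P\|^\alpha$ for some $r>0$ and all projections $Q$ onto $Y$. Let $\pi(X)$ be the infimum of those $\alpha\ge1$ for which every unique minimal projection in $X$ is $\alpha$-strongly unique. We prove in Theorem \ref{twrproj} that
$$2^{n-8\sqrt n}\le\pi(\ell_\infty^n)\le2^{n-\sqrt n+1},\qquad 2^{n-19\sqrt n}\le\pi(\ell_1^n)\le2^{n-1}.$$
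So the answer is negative, and minimal projections can behave much worse than best approximations in the same space.

Our upper estimates follow the scheme of facial reduction \cite{BW}, with a square root taken at each step as in \cite{WP} and \cite{S}. The repeated squaring in our examples is also a standard device of that theory.

From now on normed spaces are complex and finite-dimensional unless stated otherwise, and $Y$ is non-zero and proper. We write $S_X$ for the unit sphere and $\lin$ for the complex linear span. Cones and polyhedra refer to the underlying real structure. The letters $C,c$ denote positive constants that depend only on the fixed data and may change from line to line.

\section{Polyhedra and local estimates}\label{sectionprelim}

This section contains three tools used throughout the paper. The first is the classical theorem of Hoffman \cite{H}.

\begin{lem}\label{hoffman}
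Let $\varphi_1,\ldots,\varphi_p$ be affine functions on a finite-dimensional real normed space $W$, and suppose that the polyhedron $\Pi=\{w:\varphi_j(w)\le0\text{ for all }j\}$ is non-empty. Then $\dist(w,\Pi)\le C\max\{0,\varphi_1(w),\ldots,\varphi_p(w)\}$ for all $w\in W$.
\end{lem}

In particular, if $\Pi\ne\emptyset$ is given by finitely many conditions $A_jw\in\Pi_j$, with linear maps $A_j$ and polyhedra $\Pi_j$, then $\dist(w,\Pi)\le C\sum_j\dist(A_jw,\Pi_j)$. Next we note that strong uniqueness is a local property (compare \cite[Lemma 3.8]{KL}).

\begin{lem}\label{local}
The zero vector is an $\alpha$-strongly unique best approximation for $x\in X\setminus Y$ if and only if $\|x+y\|\ge\|x\|+c\|y\|^\alpha$ for some $c>0$ and all sufficiently small $y\in Y$.
\end{lem}

\begin{proof}
Necessity holds because $t\mapsto t^\alpha$ is Lipschitz on bounded intervals. If the inequality holds for $\|y\|\le\rho$, then convexity gives $\|x+y\|\ge\|x\|+c\rho^{\alpha-1}\|y\|$ for $\|y\|\ge\rho$. It remains to use $(a+b)^\alpha\ge a^\alpha+\max\{a^{\alpha-1}b,b^\alpha\}$ for $a>0$, $b\ge0$.
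\end{proof}

The lemma applies to projections as well, since those onto $Y$ form an affine subspace of the space of operators.

Now let $X$ be a complex polytope space and let $g\in S_{X^*}$. Multiply the vertices by unimodular scalars so that $g(u_j)\in[0,1]$, and put
\begin{equation}\label{cone}
\begin{gathered}
J=\{j: g(u_j)=1\},\qquad K=\Big\{\sum_{j\in J}t_ju_j:\ t_j\ge0\Big\},\\
\Delta(z)=\|z\|-\re g(z).
\end{gathered}
\end{equation}
The function $\Delta$ is non-negative and sublinear, and $g(z)=\|z\|$ on $K$. A representation $z=\sum c_ju_j$ is \emph{optimal} if $\sum|c_j|=\|z\|$.

\begin{lem}\label{face}
Every optimal representation of a vector $z\in X$ satisfies
$$|c_j|\le C\Delta(z)\quad(j\notin J),\qquad \big|c_j-|c_j|\big|^2\le2|c_j|\Delta(z)\quad(j\in J).$$
Consequently, $\dist(z,K)^2\le C\|z\|\Delta(z)$ and $K=\{z:\Delta(z)=0\}$.
\end{lem}

\begin{proof}
We have $\Delta(z)=\sum_j(|c_j|-g(u_j)\re c_j)$, and all terms are non-negative. For $j\notin J$ the term is at least $(1-g(u_j))|c_j|$. For $j\in J$ we use the identity $|c_j-|c_j||^2=2|c_j|(|c_j|-\re c_j)$. The last assertion follows by comparing $z$ with $\sum_{j\in J}|c_j|u_j$, since $|c_j|\le\|z\|$.
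\end{proof}

\section{Order of a best approximation in complex polytope spaces}\label{sectionpolytope}

Let $X$ be a complex polytope space. After a translation and a rescaling we may assume that $0$ is a best approximation for $x$ in $Y$ and that $\|x\|=1$. By the Hahn--Banach theorem there is $g\in S_{X^*}$ with $g(x)=1$ and $g|_Y\equiv0$. We fix any such $g$ and use the notation \eqref{cone}. Then $x\in K$ and
$$\|x+y\|-1=\Delta(x+y)\qquad(y\in Y).$$

The order will be read off from a sequence of polyhedral cones. Starting with $J_0=\emptyset$ and $E_0=\CC x$, define
$$T_k=E_k+K,\qquad J_{k+1}=\{j\in J:-u_j\in T_k\},\qquad E_{k+1}=\lin\{u_j:j\in J_{k+1}\}.$$
Directly from the definition, for $t_j\ge0$ we have
\begin{equation}\label{support}
\sum_{j\in J}t_ju_j\in E_k\quad\Longrightarrow\quad t_j=0\ \text{ for } j\in J\setminus J_{k+1}.
\end{equation}
Applied to $x\in K$, this gives $E_0\subseteq E_1$. By induction, the sequences $J_k$, $E_k$, $T_k$ are non-decreasing. If $E_k=E_{k+1}$, then $T_l=T_k$ for all $l\ge k$. We write $\beta_k=1-2^{-k}$, so that $2\beta_{k+1}=1+\beta_k$.

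The first lemma bounds the growth of the norm from below.

\begin{lem}\label{lemlower}
Suppose that $Y\cap T_k=\{0\}$. Let $y\in Y$, let $x+y=\sum c_ju_j$ be an optimal representation, and put $\eps=\Delta(x+y)$ and $m_l=\sum_{j\notin J_l}|c_j|$. Then
$$\|y\|+m_{k+1}\le C\sqrt{m_k\eps}.$$
\end{lem}

\begin{proof}
Put $t_j=|c_j|$ for $j\in J\setminus J_k$. By Lemma \ref{face}, the numbers $|c_j-t_j|$ for $j\in J\setminus J_k$ and $|c_j|$ for $j\notin J$ are at most $C\sqrt{m_k\eps}$. Since $E_k$ contains $x$ and all $u_j$ with $j\in J_k$, it follows that
$$\dist\Big(y-\sum_{j\in J\setminus J_k}t_ju_j,\ E_k\Big)\le C\sqrt{m_k\eps}.$$
By Lemma \ref{hoffman}, within distance $C\sqrt{m_k\eps}$ of $(y,t)$ there is a pair $(y',t')$ with
$$y'\in Y,\qquad t'_j\ge0,\qquad y'-\sum_{j\in J\setminus J_k}t'_ju_j\in E_k.$$
Then $y'\in Y\cap T_k$, so $y'=0$, and \eqref{support} gives $t'_j=0$ for $j\in J\setminus J_{k+1}$. Hence $\|y\|$ and all $|c_j|$ with $j\notin J_{k+1}$ are at most $C\sqrt{m_k\eps}$.
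\end{proof}

The second lemma gives the matching estimate from above.

\begin{lem}\label{lemupper}
If $k\ge1$ and $v\in T_k$, then $\Delta(x+tv)=O(t^{1/\beta_k})$ as $t\to0^+$.
\end{lem}

\begin{proof}
As $\Delta$ is convex, the vectors $v$ satisfying this estimate form a convex cone, which contains $K$. It is therefore enough to consider $v=\zeta u_j$ with $j\in J_k$ and $\zeta\in\CC$. For $r>0$ and $w=r+t\zeta$, the inequality $|w|\le(|w|^2+r^2)/(2r)$ reads $|w|-\re w\le t^2|\zeta|^2/(2r)$. By subadditivity,
\begin{equation}\label{borrow}
\Delta(x+t\zeta u_j)\le\Delta(x-ru_j)+\frac{t^2|\zeta|^2}{2r}.
\end{equation}

We argue by induction on $k$. If $k=1$, then $-u_j=ax+z$ with $a\in\CC$ and $z\in K$. Applying $g$ we get $a=-1-\|z\|$. For $r=(1+\|z\|)^{-1}$ we thus have $x-ru_j=rz\in K$, and \eqref{borrow} gives the bound $O(t^2)$. If $k\ge2$, write $t=\eps^{\beta_k}$ and take $r=\eps^{\beta_{k-1}}$. Then $t^2/r=\eps$, while $\Delta(x-ru_j)=O(\eps)$ by the inductive hypothesis, because $-u_j\in T_{k-1}$.
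\end{proof}

\begin{twr}\label{twrformula}
In the above setting, $0$ is the unique best approximation for $x$ if and only if $Y\cap T_0=\{0\}$. Suppose that this is the case. If $Y\cap T_k=\{0\}$ for every $k$, then the order is $1$. Otherwise the order is $2^k/(2^k-1)$, where $k\ge1$ is the first index with $Y\cap T_k\ne\{0\}$.
\end{twr}

\begin{proof}
If $Y\cap T_0=\{0\}$, uniqueness follows from Lemma \ref{lemlower}. Conversely, let $0\ne y=ax+z\in Y$ with $z\in K$. Applying $g$ we get $a=-\|z\|$. Thus $z\ne0$, and $x+y/\|z\|=z/\|z\|$ has norm $1$, so uniqueness fails.

If $Y\cap T_k=\{0\}$ for all $k$, choose $k$ with $J_{k+1}=J_k$. Lemma \ref{lemlower} gives $\|y\|+m_k\le C\sqrt{m_k\eps}$. Hence $m_k\le C\eps$ and $\|y\|\le C\eps$, so the order is $1$ by Lemma \ref{local}.

Otherwise let $k$ be as in the statement. For $\eps\le1$ we have $m_0\le2$. Applying Lemma \ref{lemlower} with the indices $0,\ldots,k-1$, we obtain successively $\|y\|+m_l\le C\eps^{\beta_l}$ for $1\le l\le k$. By Lemma \ref{local}, the best approximation is $(1/\beta_k)$-strongly unique. Lemma \ref{lemupper}, applied to a non-zero $v\in Y\cap T_k$, excludes every smaller exponent.
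\end{proof}

In particular, the order never exceeds $2$. We now determine which values of $k$ are possible.

\begin{twr}\label{twrpolytope}
Let $1\le d<n\le N$. The orders of unique best approximations from $d$-dimensional subspaces of $n$-dimensional complex polytope spaces with $N$ vertices form the set
$$\{1\}\cup\Big\{\frac{2^k}{2^k-1}:\ 1\le k\le\min\{n-d-1,\,N-n+1\}\Big\}.$$
\end{twr}

\begin{proof}
Let $k\ge1$ be as in Theorem \ref{twrformula}. Then $E_0\subsetneq\cdots\subsetneq E_k$, so $\dim E_{k-1}\ge k$. Choose $j\in J_k$ with $u_j\notin E_{k-1}$. The real-linear space $E_{k-1}+\RR u_j$ lies in $T_{k-1}$ and therefore meets $Y$ only at $0$. Comparing real dimensions gives $2k+1+2d\le2n$, that is, $k\le n-d-1$.

For $1\le l\le k-1$ choose $j\in J_{l+1}\setminus J_l$. The inclusion $-u_j\in E_l+K$ yields a linear relation among the vertices in which $u_j$ has a positive coefficient. By \eqref{support}, this relation involves only indices from $J_{l+1}$. The $k-1$ relations obtained in this way are thus linearly independent. The space of all relations has dimension $N-n$, so $k\le N-n+1$.

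It remains to give examples. The order $1$ occurs for $X=\ell_1^n$, $x=e_1$ and $Y=\lin\{e_2,\ldots,e_{d+1}\}$. For $k\ge1$ let $e_0,\ldots,e_{k+1}$ be the canonical basis of $X=\CC^{k+2}$. Put $p_1=e_0$ and $p_l=e_0+ie_{l-1}$ for $2\le l\le k$. We take $2k+1$ vertices, arranged in levels:
\begin{align*}
\text{level } l \ \ (1\le l<k):&\quad p_l+e_l,\quad p_l-e_l;\\
\text{level } k:&\quad p_k+e_k,\quad p_k+e_{k+1},\quad p_k-e_k-e_{k+1}.
\end{align*}
They span $X$, and the mean of level $l$ is $p_l$. Let
$$x=e_0,\qquad Y=\CC(e_k+ie_{k+1}),\qquad g(z)=z_0.$$
The functional $g$ equals $1$ at every vertex and vanishes on $Y$, and $x=p_1\in K$. Hence $\|x\|=1$ and $0$ is a best approximation.

Suppose that $E_l=\lin\{e_0,\ldots,e_l\}$ for some $l<k$, which is true for $l=0$. Then $p_1,\ldots,p_{l+1}\in E_l$, so by \eqref{support} the set $J_{l+1}$ contains the levels up to $l+1$. The function $\sum_{q=l+1}^{k-1}\im z_q$ is non-negative on $T_l$ and equals $1$ at the vertices of higher levels, so $J_{l+1}$ contains nothing else. By induction, $E_{k-1}=\lin\{e_0,\ldots,e_{k-1}\}$ and $E_k=X$. The last two coordinates of any vector in $T_{k-1}$ are real, whence $Y\cap T_{k-1}=\{0\}$. By Theorem \ref{twrformula} the order is $2^k/(2^k-1)$.

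Finally, let $k$ lie in the stated range. Replace $X$ by $X\oplus_1\ell_1^{n-k-2}$, and add to $Y$ any $d-1$ of the new basis vectors. The new space has $n+k-1\le N$ vertices. As $\|(x+y,w)\|=\|x+y\|+\|w\|_1$, the order is unchanged.
\end{proof}

For instance, the order $4/3$ first appears for a line in a four-dimensional space with five vertices. We end the section by showing that in complex polytope spaces the reality assumptions of Theorem \ref{twrKL} give the best possible exponent. For $\ell_1^n$ this is \cite[Theorem 4.7]{KL}.

\begin{twr}\label{twrreal}
Let $X=(\CC^n,\|\cdot\|)$ be a complex polytope space with real vertices, let $Y$ be a real subspace and let $x\in\RR^n\setminus Y$. If the best approximation for $x$ in $Y$ is unique, then it is $1$-strongly unique.
\end{twr}

\begin{proof}
Complex conjugation preserves the norm, $x$ and $Y$. So the best approximation is real, and we may assume that it is $0$ and that $\|x\|=1$. Replacing $g(z)$ by $\frac12(g(z)+\overline{g(\bar z)})$, we may take $g$ real, and then $K\subseteq\RR^n$. Since $\pm u_j\in T_0$ for $j\in J_1$, the real and imaginary parts of every vector of $T_1$ belong to $T_0$. This gives $J_2=J_1$, so $T_k=T_1$ for all $k\ge1$. It also shows that $\re y,\im y\in Y\cap T_0=\{0\}$ whenever $y\in Y\cap T_1$. Theorem \ref{twrformula} completes the proof.
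\end{proof}

\section{Order of a best approximation in adjoint complex polytope spaces}\label{sectionadjoint}

In the dual class the order is a power of two, by the theorem of Bartelt and Li \cite{BL}. To decide which powers occur we need a version of that theorem expressed through a chain of complex subspaces, and we include its proof.

Let $\|z\|=\max_{j\le N}|f_j(z)|$ and let $x\in S_X\setminus Y$. We may assume that $f_j(x)\in[0,1]$. With $J=\{j:f_j(x)=1\}$, for small $y\in Y$ we have
$$\|x-y\|^2-1=\varphi(y):=\max_{j\in J}\big(|f_j(y)|^2-2\re f_j(y)\big).$$
Starting with $I_{-1}=\emptyset$, define for $k\ge0$
\begin{align*}
Y_k&=\{y\in Y: f_j(y)=0\text{ for }j\in I_{k-1}\},\\
\Gamma_k&=\{y\in Y_k:\re f_j(y)\ge0\text{ for }j\in J\},\\
I_k&=\{j\in J:\re f_j\equiv0\text{ on }\Gamma_k\}.
\end{align*}
By induction, the sets $I_k$ increase and the sets $Y_k$, $\Gamma_k$ decrease. Whenever $\Gamma_k\ne\{0\}$, we fix a non-zero $v_k$ in the relative interior of $\Gamma_k$. Then $\re f_j(v_k)>0$ for $j\in J\setminus I_k$.

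\begin{lem}\label{lemBL}
The zero vector is the unique best approximation for $x$ if and only if $\Gamma_s=\{0\}$ for some $s$. For the least such $s$, the order is $2^s$ and $Y_0\supsetneq\cdots\supsetneq Y_s$.
\end{lem}

\begin{proof}
If $\Gamma_k\ne\{0\}$ and $Y_{k+1}=Y_k$, then $f_j(v_k)=0$ for $j\in I_k$, so $\varphi(tv_k)\le0$ for small $t>0$. Thus uniqueness forces the subspaces $Y_k$ to decrease strictly until $\Gamma_k=\{0\}$.

Let $y\in Y$ be small and put $\eps=\max\{\varphi(y),0\}\le1$. We claim that $\dist(y,\Gamma_k)\le C\eps^{2^{-k}}$. For $k=0$ this follows from Lemma \ref{hoffman}, since $\re f_j(y)\ge-\eps/2$ for $j\in J$. If it holds for $k$, then
$$|f_j(y)|^2\le\eps+2\re f_j(y)\le C\eps^{2^{-k}}\qquad(j\in I_k),$$
and Lemma \ref{hoffman} gives it for $k+1$. By Lemma \ref{local}, the equality $\Gamma_s=\{0\}$ therefore implies $2^s$-strong uniqueness.

Suppose that the least such $s$ is positive. Put
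$$y=\sum_{k=0}^{s-1}t_kv_k,\qquad t_{s-1}=t,\qquad t_{k-1}=At_k^2,$$
where $A$ is a large constant and $t\to0^+$. For small $t$ we have $t_0\le\cdots\le t_{s-1}$ and $\|y\|\ge ct$. Given $j\in J$, let $k=\min(\{l:j\in I_l\}\cup\{s-1\})$. Then $f_j(v_l)=0$ for $k<l<s$, so $|f_j(y)|^2\le Bt_k^2$ with $B=(\sum_l\|v_l\|)^2$. If $k\ge1$, then
$$2\re f_j(y)\ge2At_k^2\re f_j(v_{k-1})\ge Bt_k^2,$$
provided that $A$ is large enough. If $k=0$, we still have $\re f_j(y)\ge0$. Hence $\varphi(y)\le Bt_0^2=O(t^{2^s})$, and no exponent below $2^s$ is admissible.
\end{proof}

\begin{twr}\label{twradjoint}
Let $1\le d<n\le N$. The orders of unique best approximations from $d$-dimensional subspaces of $n$-dimensional adjoint complex polytope spaces with $N$ facets are exactly the numbers $2^s$ with $1\le s\le\min\{d,N-d\}$, together with $1$ if $N\ge2d+1$. In particular, the largest order in $\ell_\infty^n$ is $2^{\lfloor n/2\rfloor}$.
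\end{twr}

\begin{proof}
Let $s$ be as in Lemma \ref{lemBL}. Clearly $s\le d$. For $0\le k<s$ choose $j\in I_k\setminus I_{k-1}$, which is possible as $Y_{k+1}\ne Y_k$. Since $\re f_j$ vanishes on $\Gamma_k$, the Farkas lemma gives $t_l\ge0$ such that $f=f_j+\sum_{l\in J}t_lf_l$ has zero real part on $Y_k$. Evaluation at $v_k$ shows that $t_l=0$ for $l\notin I_k$. As $Y_k$ is a complex subspace, $f$ itself vanishes on $Y_k$, so $f|_Y$ is a combination of the $f_l|_Y$ with $l\in I_{k-1}$. We have found a linear relation among $f_1|_Y,\ldots,f_N|_Y$ that is supported in $I_k$ but not in $I_{k-1}$. These $s$ relations are independent, whence $s\le N-d$.

If $s=0$, then $\Gamma_0=\{0\}$. The functionals $\re f_j$, $j\in J$, must then span the real dual of $Y$ without being a basis of it, so $N\ge2d+1$.

For the examples we list at most $N$ functionals that separate the points of $\CC^d$. Padded with zeros, they embed $\CC^d$ as a subspace $Y$ of $\ell_\infty^N$. We let $x$ equal $1$ at the listed coordinates and $0$ elsewhere, and we take for $X$ any $n$-dimensional subspace of $\ell_\infty^N$ containing $x$ and $Y$. In each case some of the listed functionals sum to zero, so $x\notin Y$.

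If $N\ge2d+1$, the functionals $y_l$, $iy_l$ ($1\le l\le d$) and $-(1+i)\sum_l y_l$ give $\Gamma_0=\{0\}$. For $1\le s\le\min\{d,N-d\}$ take the following $d+s$ functionals:
\begin{align*}
\text{level }1:&\quad y_1,\quad y_{s+1},\ \ldots,\ y_d,\quad -(y_1+y_{s+1}+\cdots+y_d);\\
\text{level }l\ \ (2\le l\le s):&\quad iy_{l-1}+y_l,\quad iy_{l-1}-y_l.
\end{align*}
Suppose that $0\le k<s$ and that $I_{k-1}$ consists of the levels up to $k$. Then $y_1=\cdots=y_k=0$ on $Y_k$. The functionals of level $k+1$ sum to zero there, so this level lies in $I_k$. The vector $-i(e_{k+1}+\cdots+e_s)$ belongs to $\Gamma_k$, and all functionals of higher levels have real part $1$ at it. Hence $\Gamma_k\neq\{0\}$, and $I_k$ consists of the levels up to $k+1$. By induction $\Gamma_{s-1}\ne\{0\}$ and $Y_s=\{0\}$, so the order is $2^s$.
\end{proof}

The exponent $4$ met in \cite[Example 3.4]{KL} is therefore the worst possible for two-dimensional subspaces, and also for all subspaces of $\ell_\infty^4$ and $\ell_\infty^5$.

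\section{Order of strong uniqueness of minimal projections}\label{sectionproj}

By \cite[Theorem 5.6]{KL}, a unique minimal projection is $2$-strongly unique in both classes when the data are real. We first give bounds that need no such assumption, and then show that they are nearly attained in $\ell_\infty^n$ and $\ell_1^n$.

\begin{twr}\label{twrprojupper}
Let $\dim X=n$ and $\dim Y=d$, and suppose that the minimal projection $P:X\to Y$ is unique. Then $P$ is $2^s$-strongly unique, where
\begin{enumerate}
\item[(a)] $s=N-n+d$ if $X$ is a complex polytope space with $N$ vertices;
\item[(b)] $s=N-d$ if $X$ is an adjoint complex polytope space with $N$ facets;
\item[(c)] $s=\min\{d^2,n-d\}$ if $X=\ell_\infty^n$.
\end{enumerate}
\end{twr}

\begin{proof}
Let $\PP$ be the affine space of projections onto $Y$ and let $\lambda=\|P\|$. In case (a) put $Z=X$ and $A_jQ=Qu_j$. In the other cases put $Z=X^*$ and $A_jQ=f_j\circ Q$. Then $Z$ is a complex polytope space and $\|Q\|=\max_j\|A_jQ\|$. For $I\subseteq\{1,\ldots,N\}$ let
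$$\PP_I=\{Q\in\PP:\|A_jQ\|\le\lambda\text{ for }j\in I\}.$$
We call $I$ \emph{$k$-regular} if $\PP_I$ is a polyhedron and $\dist(Q,\PP_I)\le C\eps^{2^{-k}}$ for all $Q\in\PP$ with $\eps=\|Q\|-\lambda\le1$. The empty set is $0$-regular. By Lemma \ref{local} it suffices to find a $k$-regular set with $k\le s$ and $\PP_I=\{P\}$.

\emph{Enlarging a regular set.} Suppose that $I$ is $k$-regular and $\PP_I\ne\{P\}$. No $Q\in\PP_I$ satisfies $\|A_jQ\|<\lambda$ for all $j\notin I$, since otherwise all nearby points of $\PP_I$ would be minimal projections. We can therefore separate the convex set $\{(A_jQ)_{j\notin I}:Q\in\PP_I\}$ from the open ball of radius $\lambda$ in an $\ell_\infty$-sum of copies of $Z$. This gives a non-empty set $I'$ disjoint from $I$, functionals $g_j\in S_{Z^*}$ and weights $\mu_j>0$ with sum $1$, such that
\begin{equation}\label{cert}
\sum_{j\in I'}\mu_j\re g_j(A_jQ)\ge\lambda\qquad(Q\in\PP_I).
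\end{equation}
If $K_j$ is the cone associated with $g_j$ in \eqref{cone}, then
$$\PP_{I\cup I'}=\{Q\in\PP_I:\ A_jQ\in K_j\text{ and }\re g_j(A_jQ)=\lambda\text{ for }j\in I'\},$$
which is a polyhedron. Let $Q\in\PP$ with $\eps\le1$, and put $\delta=\eps^{2^{-k}}$. By regularity the sum in \eqref{cert} is at least $\lambda-C\delta$, while $\re g_j(A_jQ)\le\|A_jQ\|\le\lambda+\delta$. Hence $|\re g_j(A_jQ)-\lambda|\le C\delta$ for $j\in I'$, and Lemma \ref{face} gives $\dist(A_jQ,K_j)\le C\sqrt\delta$. By Lemma \ref{hoffman}, the set $I\cup I'$ is $(k+1)$-regular. It remains to bound the number of such steps.

\emph{Cases (a) and (b).} Put $\xi_j=u_j+Y\in X/Y$ in case (a), and $\xi_j=f_j|_Y$ in case (b). The number
$$\nu(I)=|I|-\dim\lin\{\xi_j:j\in I\}$$
is monotone in $I$, and it is at most $N-n+d$, respectively $N-d$. We show that each step increases it. If not, the vectors $\xi_j$, $j\in I'$, are linearly independent modulo $\lin\{\xi_j:j\in I\}$.

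In case (a) there is then a linear map $L:X/Y\to Y$ with $L\xi_j=0$ for $j\in I$ and $L\xi_j=Pu_j$ for $j\in I'$. The projection $Qz=Pz-L(z+Y)$ belongs to $\PP_I$ and satisfies $A_jQ=0$ for $j\in I'$, contrary to \eqref{cert}.

In case (b) there are $y_j\in Y$, $j\in I'$, with $f_l(y_j)=\delta_{lj}$ for $l\in I\cup I'$. The projection $Qz=Pz+\sum_{j\in I'}f_j(z-Pz)y_j$ belongs to $\PP_I$ and satisfies $A_jQ=f_j$ for $j\in I'$. This contradicts \eqref{cert} if $\lambda>1$.

If $\lambda=1$ in case (b), one step is enough. Take $I=\emptyset$ and $I'=\{j:\|f_j|_Y\|=1\}$, and let $g_j$ be the evaluation at a point of $S_Y$ where $f_j=1$. Then \eqref{cert} holds with any weights. Moreover $\PP_{I'}=\{P\}$, because $\|y\|=\max_{j\in I'}|f_j(y)|$ on $Y$.

\emph{Case (c).} In view of (b), we only have to reach $\{P\}$ in at most $d^2$ steps. Here $Z=\ell_1^n$, and $A_jQ$ has the coordinates $(Qe_l)_j$, $1\le l\le n$. Consider the Hermitian forms $H_j(y,y')=y_j\overline{y'_j}$ on $Y$. Call $j$ \emph{flat} on $\PP_I$ if $H_j(Qe_l,Q'e_l)\in\RR$ for all $l$ and all $Q,Q'\in\PP_I$. On the cone $K_j\subseteq\ell_1^n$ each coordinate stays in a fixed ray, so the indices of $I'$ are flat on $\PP_{I\cup I'}$.

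Suppose that $I$ is $k$-regular and that all its elements are flat on $\PP_I$. Let $\bar I$ consist of those $j$ for which $H_j$ lies in the real span of $\{H_p:p\in I\}$. Every $j\in\bar I$ is flat on $\PP_I$, so there are unimodular $\theta_{jl}$ such that $\theta_{jl}(Qe_l)_j$ is real for all $Q\in\PP_I$. The polyhedral function
$$\psi_j(Q)=\sum_{l=1}^n\big|\re\big(\theta_{jl}(Qe_l)_j\big)\big|$$
equals $\|A_jQ\|$ on $\PP_I$ and is at most $\|Q\|$ on $\PP$. Thus $\PP_{\bar I}$ is cut out of $\PP_I$ by the inequalities $\psi_j\le\lambda$, which any $Q\in\PP$ violates by at most $\eps$. By Lemma \ref{hoffman}, the set $\bar I$ is still $k$-regular.

We may therefore replace $I$ by $\bar I$ after each step, and all its elements remain flat. Every step then enlarges the real span of $\{H_p:p\in I\}$. The Hermitian forms on $Y$ make up a real space of dimension $d^2$, so there are at most $d^2$ steps.
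\end{proof}

For $d=1$, finding a minimal projection amounts to approximation from a hyperplane of $X^*$. By Theorem \ref{twradjoint}, the bound (a) is then attained whenever $N\le2n-2$.

We turn to the examples. The plan is to use $O(m)$ coordinates to create about $m^2$ real parameters that do not affect the norm of a projection. Each further coordinate then controls the square of one parameter by the preceding parameter.

Fix $m\ge2$ and put $M=m(m-1)$. Choose disjoint four-element sets $G_1,\ldots,G_m$ of coordinates of $\ell_1^n$, and consider the following vectors supported on $G_l$:
$$h_l=(1,1,1,1),\qquad a_l=(1,1,-1,-1),\qquad b_l=(-1,-1,-1,3).$$
Put $\rho_k=\sum_{l\ne k}a_l$. Let $w_1,\ldots,w_m$ be non-zero vectors whose supports are disjoint from each other and from all $G_l$. Let $D_0$ be the space of vectors supported on $\bigcup_l G_l$ with zero sum on every $G_l$, and let $D=D_0+\lin\{w_1,\ldots,w_m\}$. Thus $\dim D=4m$. For a real $m\times m$ matrix $s=(s_{kl})$ with zero diagonal, define a linear map $S_s:D\to\ell_1^n$ by
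$$S_su=u\quad(u\in D_0),\qquad S_sw_k=w_k+\sum_ls_{kl}h_l.$$
For real $\gamma$ we have
\begin{equation}\label{blocks}
\|a_l+\gamma h_l\|_1\ge4,\quad \|b_l+\gamma h_l\|_1\ge6-2\gamma,\quad \|ia_l+\gamma h_l\|_1=4\sqrt{1+\gamma^2},
\end{equation}
with equalities throughout if $|\gamma|\le1$.

List the pairs $(k,l)$, $k\ne l$, as $(k_1,l_1),\ldots,(k_M,l_M)$ so that $k_j$ is non-decreasing and, for each $k<m$, the last pair beginning with $k$ is $(k,k+1)$. Then $l_j\ne l_{j-1}$. Define $z_1,\ldots,z_M\in D$ by
\begin{align*}
z_1&=w_{k_1}+ia_{l_1}+\sum_{l\ne l_1}a_l,\\
z_j&=w_{k_j}+w_{k_{j-1}}+ia_{l_j}+b_{l_{j-1}}+\sum_{l\ne l_j,l_{j-1}}a_l\qquad(j\ge2).
\end{align*}

\begin{lem}\label{chain}
If $\|S_sz_j\|_1\le\|z_j\|_1$ for all $j$, then $s=0$. On the other hand, for small $t>0$ there is a matrix $s=s(t)$ with $\max|s_{kl}|=t$ such that $\|S_sz_j\|_1\le\|z_j\|_1+Ct^{2^M}$ for all $j$.
\end{lem}

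\begin{proof}
Write $s_j=s_{k_jl_j}$. Let $p_j$ and $q_j$ be the coefficients of $h_{l_j}$ and $h_{l_{j-1}}$ in $S_sz_j-z_j$, with $q_1=0$. By \eqref{blocks},
\begin{equation}\label{excess}
\|S_sz_j\|_1-\|z_j\|_1\ge4\Big(\sqrt{1+p_j^2}-1\Big)-2q_j,
\end{equation}
with equality for small $s$. We have $p_1=s_1$. If $k_j=k_{j-1}$, then $p_j=2s_j$ and $q_j=2s_{j-1}$. If $k_j\ne k_{j-1}$, then $l_{j-1}=k_j$. As the diagonal of $s$ is zero, in this case $q_j=s_{j-1}$, while $p_j$ is either $s_j$ or $s_j+s_r$ with some $r<j$.

Under the first assumption, \eqref{excess} now gives $s_1=0$, $s_2=0,\ldots,s_M=0$ in turn. For the second assertion take $s_M=t$ and $s_{j-1}=4s_j^2$. For small $t$ we have $0<s_1\le\cdots\le s_M$, so $p_j^2\le4s_j^2\le q_j$ for $j\ge2$. The right-hand side of \eqref{excess} is at most $2p_j^2-2q_j$. This is non-positive for $j\ge2$, and it equals $2s_1^2=O(t^{2^M})$ for $j=1$.
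\end{proof}

To force a minimal projection to come from one of the maps $S_s$, we use families of norming functionals, in the spirit of the Chalmers--Metcalf operator \cite{LS}. All we need is the following case of equality, in which $\langle g,v\rangle=\sum_pg_pv_p$ is the bilinear pairing.

\begin{obs}\label{equality}
Suppose that $\|g^j\|_\infty\le1$ and $\|v^j\|_1\le\lambda$ for $1\le j\le q$, and that $\sum_j\langle g^j,v^j\rangle=q\lambda$. Then $\langle g^j,v^j\rangle=\|v^j\|_1=\lambda$ for every $j$. Hence $v^j$ vanishes at the coordinates where $|g^j|<1$, and it is real at those where $g^j=\pm1$.
\end{obs}

The first construction is assembled from copies of the classical minimal projection of norm $3/2$ onto a hyperplane of $\ell_\infty^4$ (see \cite{BC}).

\begin{lem}\label{exinfty}
If $n\ge m^2+5m$, then $\ell_\infty^n$ has a subspace of dimension $4m$ whose minimal projection is unique, but not $\alpha$-strongly unique for any $\alpha<2^M$.
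\end{lem}

\begin{proof}
Split the coordinates into the sets $G_l$, pairs $\{k^+,k^-\}$ for $1\le k\le m$, and a set $R$ with at least $M$ elements. Put $w_k=e_{k^+}-e_{k^-}$ and $\sigma_k=\rho_k/\|\rho_k\|_1$. To each $r\in R$ assign a vector $\tau_r$ of the form $\frac32z_j/\|z_j\|_1$, using every $j$ at least once. Since $\|z_j\|_1\ge10$ and $\|z_j\|_\infty\le3$, we have $\|\tau_r\|_\infty<\frac12$. Also $\|\sigma_k\|_\infty\le\frac14$. Let $V$ be the span of all the vectors
$$h_l,\qquad e_{k^+}+e_{k^-}-\sigma_k,\qquad e_r-\tau_r.$$
Then $\ell_1^n=V\oplus D$. Let $Y=V^\perp\subseteq\ell_\infty^n$. The projections onto $Y$ are the adjoints of the projections $S$ of $\ell_1^n$ with kernel $V$, and $\|S\|=\max_p\|Se_p\|_1$.

Extended by zero on $V$, each $S_s$ is such a projection. We have
$$S_se_p=e_p-\tfrac14h_l\quad(p\in G_l),\qquad S_se_{k^\pm}=\tfrac12(\sigma_k\pm S_sw_k),\qquad S_se_r=S_s\tau_r.$$
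For small $s$, the vectors of the first two kinds have norm $\frac32$, by \eqref{blocks}. So $\|S_0\|=\frac32$, and Lemma \ref{chain} gives
$$\|S_{s(t)}\|\le\tfrac32+Ct^{2^M},\qquad\|S_{s(t)}-S_0\|\ge ct.$$
It remains to show that $\|S\|\le\frac32$ implies $S=S_0$. We use the fact that for $u\in D$ the vector
$$\hat u=u+\frac12\sum_k\langle u,\sigma_k\rangle(e_{k^+}+e_{k^-})+\sum_{r\in R}\langle u,\tau_r\rangle e_r$$
annihilates $V$, so that $\langle\hat u,Sv\rangle=\langle\hat u,v\rangle$ for all $v$.

Fix $l$. For $p\in G_l$ take $u=2e_p-\frac12h_l$ and $g^p=\hat u-\frac12h_l$. The vector $g^p$ agrees with $2e_p-h_l$ on $G_l$, and its other coordinates have modulus less than $1$. Since $\langle\hat u,Se_p\rangle=\frac32$ and $\sum_{p\in G_l}Se_p=0$, we have $\sum_{p\in G_l}\langle g^p,Se_p\rangle=6$. By Observation \ref{equality}, $Se_p$ is supported on $G_l$. As $Se_p-e_p\in V$, this means that $Se_p=e_p-\gamma h_l$ for some $\gamma$. Moreover $1+2\gamma=\langle g^p,Se_p\rangle=\frac32$, so $\gamma=\frac14$. Thus $S$ is the identity on $D_0$.

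Now fix $k$. It follows that $Se_{k^\pm}=\frac12(\sigma_k\pm Sw_k)$. The vectors $g^\pm=\rho_k\pm\hat w_k$ have coordinates $\pm1$ on $\supp(\rho_k+w_k)$ and coordinates of modulus less than $1$ elsewhere. Furthermore,
$$\langle g^\pm,Se_{k^\pm}\rangle=\tfrac32\pm\tfrac12\langle\rho_k,Sw_k\rangle.$$
By Observation \ref{equality}, the vector $Sw_k$ is real, it is supported in $\supp(\rho_k+w_k)$, and $\langle\rho_k,Sw_k\rangle=0$. Since $Sw_k-w_k\in V$, we get
$$Sw_k=w_k+\gamma(e_{k^+}+e_{k^-}-\sigma_k)+\sum_{l\ne k}s_{kl}h_l$$
with real coefficients, and pairing with $\rho_k$ gives $\gamma=0$. Hence $S=S_s$. Finally, the inequalities $\|Se_r\|_1\le\frac32$ for $r\in R$ and Lemma \ref{chain} yield $s=0$.
\end{proof}

\begin{lem}\label{exone}
If $n\ge m^2+16m$, then $\ell_1^n$ has a subspace of codimension $4m$ whose minimal projection is unique, but not $\alpha$-strongly unique for any $\alpha<2^M$.
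\end{lem}

\begin{proof}
This time let $w_1,\ldots,w_m$ be canonical basis vectors. The set $R$ of the remaining $n-5m$ coordinates has at least $12m+M$ elements. Let $\mathcal B$ be the basis of $D$ that consists of the vectors $w_k+\rho_k$ and, for each $l$, of the three differences of consecutive canonical basis vectors in $G_l$. All coordinates of these vectors are $0$ or $\pm1$.

Choose disjoint three-element sets $R_u\subseteq R$ for $u\in\mathcal B$, and put $\tau_r=u/(4\|u\|_1)$ for $r\in R_u$. To every other $r\in R$ assign a vector $\tau_r=z_j/(4\|z_j\|_1)$, using every $j$ at least once. Let $Y$ be the span of all the vectors $h_l$ and $e_r-\tau_r$. Then $\ell_1^n=Y\oplus D$. The projections onto $Y$ are the operators $\mathrm{Id}-S$, where $S$ is a projection with kernel $Y$.

Extend $S_s$ by zero on $Y$. The operator $\mathrm{Id}-S_s$ sends $e_p$ to $\frac14h_l$ for $p\in G_l$, and it sends $w_k$ to $-\sum_ls_{kl}h_l$. For $r\in R$ it sends $e_r$ to a vector of norm $1+\|S_s\tau_r\|_1$. If $s$ is small, then $\|S_su\|_1=\|u\|_1$ for $u\in\mathcal B$, by \eqref{blocks}. Therefore
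$$\|\mathrm{Id}-S_0\|=\tfrac54,\qquad\|\mathrm{Id}-S_{s(t)}\|\le\tfrac54+Ct^{2^M},\qquad\|S_{s(t)}-S_0\|\ge ct.$$
It remains to show that $\|\mathrm{Id}-S\|\le\frac54$ implies $S=S_0$.

Fix $u\in\mathcal B$. The vector $\hat u=u+\sum_{r\in R}\langle u,\tau_r\rangle e_r$ annihilates $Y$. Its coordinates have modulus at most $\frac14$ on $R$, and they equal $\frac14$ on $R_u$. For $r\in R_u$ put
$$g^r=-\hat u+\frac{15}8e_r-\frac58\sum_{q\in R_u}e_q.$$
This vector equals $1$ at $r$ and $\pm1$ on $\supp u$, and its other coordinates have modulus at most $\frac78$. Also $\sum_{r\in R_u}g^r=-3\hat u$. For all $r\in R_u$ we have $Se_r=v$, where $v=Su/(4\|u\|_1)$, and $\langle\hat u,v\rangle=\frac14$. Consequently
$$\sum_{r\in R_u}\langle g^r,e_r-Se_r\rangle=3+\frac34=3\cdot\frac54.$$
By Observation \ref{equality}, the vector $v$ is real and supported in $\{r\}\cup\supp u$ for each $r\in R_u$, hence in $\supp u$. Since $Su-u\in Y$, this difference is a real combination of those $h_l$ for which $G_l\subseteq\supp u$. As this holds for every $u\in\mathcal B$, we conclude that $S=S_s$ for some $s$. Now $\|S_s\tau_r\|_1\le\frac14$ for all $r\in R$, and Lemma \ref{chain} gives $s=0$.
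\end{proof}

\begin{twr}\label{twrproj}
For every $n\ge2$,
$$2^{n-8\sqrt n}\le\pi(\ell_\infty^n)\le2^{n-\sqrt n+1}\qquad\text{and}\qquad2^{n-19\sqrt n}\le\pi(\ell_1^n)\le2^{n-1}.$$
Moreover, unique minimal projections that are not $2$-strongly unique exist in $\ell_\infty^n$ for $n\ge14$ and in $\ell_1^n$ for $n\ge36$.
\end{twr}

\begin{proof}
The upper bounds follow from parts (c) and (a) of Theorem \ref{twrprojupper}. Indeed, considering separately $d\ge\sqrt n-1$ and $d<\sqrt n-1$, we see that $\min\{d^2,n-d\}\le n-\sqrt n+1$. The last assertion is the case $m=2$ of Lemmas \ref{exinfty} and \ref{exone}.

The lower bounds are trivial for $n<14$ and $n<36$, respectively. For larger $n$ take the largest $m$ allowed in the corresponding lemma. In both cases $m+1\le\sqrt n$. For $\ell_\infty^n$ we have $n\le m^2+7m+5$, so $n-M\le8m+5\le8\sqrt n$. For $\ell_1^n$ we have $n\le m^2+18m+16$, so $n-M\le19m+16\le19\sqrt n$.
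\end{proof}

Lemma \ref{exinfty} also shows that the term $d^2$ in Theorem \ref{twrprojupper}(c) is optimal up to a constant factor. Unlike the results on best approximation, Theorem \ref{twrproj} does not give exact values. We have not determined the coefficient of $\sqrt n$ for $\ell_\infty^n$, nor whether a correction of size $\sqrt n$ is really present for $\ell_1^n$.

\end{document}
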